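# Quantum Ghost Spectroscopy with Joint Detection Reveals Electronic Coherence Below the Classical Dose Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Time-resolved quantum ghost spectroscopy (tr-QGS) has been proposed as a way to observe electronic coherence in molecular aggregates beyond the Fourier limit. When the two photons are counted separately, however, laser pulses can reproduce the signal. Here we show that measuring them jointly gives an advantage that no laser pulse can reproduce. We consider an aggregate with an arbitrary vibronic Hamiltonian, whose prompt emission is buried under its own broad fluorescence. Measuring the frequency sum and time difference of the emitted and idler photons resolves the excited-state wave packet in time and in final vibrational level, with independent resolutions. We then derive a limit on the information per absorbed photon that holds for every classical pulse shape and every detector. Its constant, $4\ln2$, is sharp, and conventional coincidence counting obeys it too. For weak lines, joint detection exceeds this limit by a factor proportional to the ratio of the vibrational to the electronic lifetime, which is unbounded. Entanglement is needed in the detector as well as the source: separable or two-photon linear-optical detection gains at most a logarithm. All results are analytical, and realizing the gain requires an efficient two-photon receiver.

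## 1. Introduction

The light that an aggregate emits before it relaxes records the interference between its excited states. This prompt emission lasts tens of femtoseconds and often lies under a far stronger fluorescence. Time gates and spectral filters reject much of that background [1], but a gate shorter than the vibrational lifetime broadens the line that the filter is meant to select. A brighter laser does not improve the contrast, because the probe itself produces the background. The relevant cost is therefore the number of absorbed photons, which also governs photobleaching.

Entangled photons have long been expected to lift this time-frequency trade-off [2,3]. Zhang, Xu, Yakovlev and Zhang [4] recently proposed tr-QGS, in which fluorescence is counted in coincidence with an idler photon. They simulated a 0.7 eV electronic beat in perylene bisimide (PBI-1) trimers, and argued for sub-Fourier resolution and sub-shot-noise sensitivity by comparison with gated fluorescence. Yet Stefanov [5] and Ko, Cook and Whaley [6] showed that separately detected pairs can be replaced by unentangled or classical pulses. Khan, Albarelli and Datta [7] found that unentangled probes and measurements are optimal when all scattered light is collected, and left the lossy case open. Huang, Fujihashi and Ishizaki [8] obtained enhancements in coherent two-dimensional spectroscopy relative to a laser with matched modes and photon numbers. None of these works establishes an advantage over the best possible laser measurement of time-resolved emission at equal dose.

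The measurement that we use is known. Joint detection of a frequency sum and a time difference was proposed for lidar [9] and related to sum-frequency generation by Liu and Helmy [10]. Eto [11] has used sum-frequency readout of bright twin beams to sharpen coherent Raman spectra. Its ability to reject noise goes back to Lloyd's quantum illumination [12]. There the noise is external, and a coherent pulse does at least as well as the single-photon scheme [13]. Large advantages are also known for learning many parameters of a quantum channel [14].

In this theoretical study, we prove an unbounded dose advantage for a single molecular parameter, such as the visibility of an electronic beat. It arises because the background is generated by the probe and cannot be outshone. The new results are the molecular signal under joint detection, the sharp classical limit that it exceeds, and bounds on the entanglement required in the source and the detector.

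## 2. Results and Discussions

### 2.1 Quantum dynamics

We set $\hbar=1$. The aggregate starts in its vibronic ground state $|0\rangle$. Its singly excited manifold has an arbitrary Hamiltonian $H_e$, for example that of the PBI-1 trimer in Ref. [4]. Dissipation is Markovian and has three parts:

- The excited manifold relaxes at rate $\Gamma$ into a fluorescent state.
- That state decays at rate $\kappa$, and its spectrum is flat across the detection window.
- Prompt emission leaves a ground-state vibrational level $\nu$ of energy $\epsilon_\nu$, whose amplitude decays at rate $\gamma_\nu\ge\kappa/2$.

As in Ref. [4], we keep the lowest order that describes one absorption followed by one spontaneous emission.

A probe is described by its amplitude $\Phi(t)$ for arrival at time $t$. This is a vector in the idler's Hilbert space for a photon pair, and a number for a single photon or a laser pulse. With $|d\rangle\propto V^\dagger|0\rangle$, where $V^\dagger$ is the dipole raising operator, the excited-state amplitude is

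$$
|\Psi(t)\rangle=-i\int_{-\infty}^{t}dt'\,e^{-(iH_e+\Gamma/2)(t-t')}|d\rangle\otimes\Phi(t'). \tag{1}
$$

The feeding rate $R$ and population $N$ of the fluorescent state are operators on the idler. Together with the mean number $D$ of absorbed photons, they are

$$
R(t)=\Gamma\,\mathrm{tr}_e|\Psi(t)\rangle\langle\Psi(t)|,\qquad \dot N=R-\kappa N,\qquad D=\int \mathrm{tr}R\,dt , \tag{2}
$$

with $N(-\infty)=0$. The inelastically emitted photon and the idler then have the intensity operator (Section 4.1)

$$
\rho(t,t')=\sum_\nu e^{i\epsilon_\nu(t-t')-\gamma_\nu|t-t'|}\,\mathrm{tr}_e\!\big[M_\nu|\Psi(t)\rangle\langle\Psi(t')|\big]+\beta\,\delta(t-t')N(t). \tag{3}
$$

Here $M_\nu\propto V^\dagger P_\nu V$, where $P_\nu$ projects on the possibly degenerate level $\nu$. The constant $\beta$ is the number of fluorescence photons per mode at unit population.

We call a parameter $\theta$ of the Hamiltonian or dipole operator *hidden* if it leaves the absorption spectrum unchanged. Such a parameter can always be moved into the operators $M_\nu$ (Section 4.1). We consider one isolated line, drop the index $\nu$, and write $x=\|\partial_\theta M\|$.

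Our main example is an electronic beat. Two equally bright levels, $|d\rangle\propto|1\rangle+|2\rangle$, are split by $\Omega$. They radiate into the line at equal rates $m$ and leave vibrational states with real overlap $\theta$:

$$
M=m(1+\theta X),\qquad X=|1\rangle\langle2|+|2\rangle\langle1|,\qquad |\theta|<1 . \tag{4}
$$

Thus $\theta$ is the visibility of the beat. Two useful quantities are

$$
n_c=\frac{mD}{\Gamma},\qquad r=\frac{m}{\beta\Gamma}.
$$

The first is the number of prompt photons at $\theta=0$. The second compares this number with the fluorescence in one mode, so a buried line has $r\ll1$.

Detected emissions are rare, and their counts are Poissonian. A measurement with mean counts $s_y$ has Fisher information

$$
F=\sum_y\frac{(\partial_\theta s_y)^2}{s_y}, \tag{5}
$$

and every unbiased estimate of $\theta$ has variance at least $1/F$. The ratio of two values of $F/D$ is therefore the ratio of the doses needed for equal precision. Other parameters are taken as known in all schemes.

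### 2.2 Time-resolved quantum ghost spectroscopy with joint detection

We use pairs generated by a narrowband pump of frequency $\omega_p$,

$$
\Phi(t,t_i)=f(t-t_i)\,a(t_i)\,e^{-i\omega_pt_i}. \tag{6}
$$

The function $f$ has a short duration $\tau$, and the normalized pump envelope $a$ has a Lorentzian spectrum of half-width $\sigma$. Pairs arrive much further apart than $1/\kappa$. The receiver measures the emission delay and the Stokes shift,

$$
T=t-t_i,\qquad \epsilon=\omega_p-(\omega+\omega_i),
$$

which are commuting observables. Spectrally resolved sum-frequency generation with a delayed idler samples their joint distribution [10]. We model the receiver as this joint measurement, with a Lorentzian spectrometer of half-width $\gamma_d$ and an efficiency $\eta$. The efficiency includes idler loss, mode matching, conversion and any scanning of the delay.

Let $\psi(T)$ be the wave packet that Eq. (1) gives for the pulse $f$, and let $n(T)$ be the corresponding population in Eq. (2). The count density per $d\epsilon\,dT/2\pi$ is $\eta S$, where (Section 4.2)

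$$
S(\epsilon,T)=\sum_\nu p_\nu(T)\,\frac{2\bar\gamma_\nu}{(\epsilon-\epsilon_\nu)^2+\bar\gamma_\nu^2}+\beta n(T), \tag{7}
$$

$$
p_\nu(T)=\langle\psi(T)|M_\nu|\psi(T)\rangle,\qquad \bar\gamma_\nu=\gamma_\nu+\sigma+\gamma_d .
$$

Equation (7) holds for every $H_e$ and $f$. The temporal resolution is $\tau$, while the linewidth contains neither $\tau$ nor $\Gamma$. Each line displays the squared Raman overlap of Lee and Heller [15] as a function of real time.

For two electronic states with nuclear wave packets $\chi_1$ and $\chi_2$, the function $p_\nu$ contains the beat $\langle\chi_2|P_\nu|\chi_1\rangle$. The sum of these beats over all $\nu$ is the electronic coherence $\langle\chi_2|\chi_1\rangle$. Individual lines can keep beating after that sum has vanished.

The information carried by the isolated line is

$$
F_J=\eta\int dT\,\frac{(\partial_\theta p)^2}{p}\left[1-\Big(1+\frac{2p}{\bar\gamma\beta n}\Big)^{-1/2}\right]\ \ge\ \eta\int dT\,\frac{(\partial_\theta p)^2}{\bar\gamma\beta n+\tfrac32p}. \tag{8}
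$$

The background enters only through $\bar\gamma\beta n$. The prompt photons occupy an area of order $\bar\gamma/\Gamma$ in the $(\epsilon,T)$ plane, and only the fluorescence within that area competes with them. This area can be much smaller than a Fourier cell.

### 2.3 Time-gated fluorescence and coincidence counting

A single gated experiment is not an adequate benchmark, because pulses can be chirped or split and detectors can select arbitrary temporal modes. The following limit covers all of these choices (Section 4.3).

**Classical limit.** *For every $H_e$, every probe of Schmidt rank at most $k$, and every measurement on the emitted photon and the idler,*

$$
F\le k\,F_{\rm cl},\qquad F_{\rm cl}=4\ln2\;\frac{x^2D}{\beta\Gamma^2}. \tag{9}
$$

*The bound $F\le F_{\rm cl}$ holds for single photons and for classical light of any waveform, including adaptively chosen pulses. It also holds for any entangled source whose idler is detected separately, even if the idler outcome controls the emission detector. For Eq. (4), the bound (9) is approached for every $k$ as $r\to0$.*

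For Eq. (4), $F_{\rm cl}=4\ln2\;r\,n_c$. This is an operational form of the Fourier limit: a classical measurement must accept about one mode of fluorescence along with the signal. The coincidence scheme of Ref. [4] detects its idler separately, so within this model it obeys the same limit.

More elaborate detectors, such as those with two-way feed-forward or two-photon interference, are covered by a second bound (Section 4.4).

**Detection limit.** *Suppose that a receiver accepts $K$ two-photon modes, and that its outcomes can be refined into projections on vectors of Schmidt rank at most $j$. For Eq. (4) and every source,*

$$
F\le 2j\,r\,n_c\left[\ln\!\Big(1+\frac{K}{(1-|\theta|)\,r}\Big)+\frac{2\kappa}{\gamma}\right]. \tag{10}
$$

Local measurements with unlimited classical communication have $j=1$. Passive linear optics on the two photons, followed by counting, has $j\le2$ [16]. This is because a pair of clicks projects on a sum of two product amplitudes, one for each assignment of photons to detectors.

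### 2.4 Dose advantage

For impulsive excitation, write $\partial_\theta p=xDe^{-\Gamma T}\xi(T)$ and

$$
\bar\xi=2\Gamma\int_0^\infty e^{-2\Gamma T}\xi(T)^2\,dT .
$$

This number lies between 0 and 1 and does not depend on $\gamma$ or $\beta$. We have $n\le D$ and $p\le\|M\|D$, so Eqs. (8) and (9) give, for every vibronic Hamiltonian,

$$
\frac{F_J}{F_{\rm cl}}\ \ge\ \frac{\eta\,\bar\xi}{8\ln2}\;\frac{1}{\bar\gamma/\Gamma+3\|M\|/(2\beta\Gamma)} . \tag{11}
$$

For the electronic beat, a sharper estimate (Section 4.2) holds at every splitting $\Omega$:

$$
\boxed{\ \frac{F_J}{F_{\rm cl}}\ \ge\ \frac{3\eta}{16\ln2}\;\frac{1}{\bar\gamma/\Gamma+3(1+|\theta|)\,r}\ } \tag{12}
$$

At any fixed efficiency, the gain grows without bound as the line becomes narrow and weak. For example, at $r=\bar\gamma/\Gamma$ it grows linearly with $\Gamma/\bar\gamma$. A receiver of bandwidth $W$ and duration of order $1/\bar\gamma$ has $K\sim(W/\bar\gamma)^2$, so Eq. (10) allows separable detection only logarithmic growth.

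The scheme also comes close to the limit for all quantum strategies. At $\theta=0$, the prompt counts $s^c_y$ satisfy $|\partial_\theta s_y|\le s_y^c\le s_y$, because $1\pm X\ge0$. Hence $F\le n_c$ for any source and any detector, even without fluorescence. As $\bar\gamma/(r\Gamma)\to0$, Eq. (8) tends to

$$
\eta\,n_c\,\Gamma\int_0^\infty e^{-\Gamma T}\cos^2(\Omega T)\,dT\ \ge\ \frac{\eta\,n_c}{2}.
$$

Joint detection then removes the shot noise of the background. The shot noise of the prompt photons remains.

**Table 1.** Information about the beat visibility at $\theta=0$.

| Source | Detection | $F/n_c$ |
|---|---|---|
| Classical light or single photons | Any | $\le4\ln2\;r$ (sharp) |
| Any pairs | Idler counted separately | $\le4\ln2\;r$ (sharp) |
| Pairs of Schmidt rank $k$ | Any | $\le4\ln2\;kr$ (sharp) |
| Any pairs | Schmidt rank $j$ | $\le2jr[\ln(1+K/r)+2\kappa/\gamma]$ |
| Eq. (6), impulsive | Joint | $\ge\tfrac34\eta r/(\bar\gamma/\Gamma+3r)$ |
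| Any pairs | Any | $\le1$ |

To indicate the scale, assume $\bar\gamma^{-1}=2$ ps, $r=10^{-3}$ and $\theta=0$. For $\Gamma^{-1}=50$ fs and 10 fs, two timescales that appear in Ref. [4], Eq. (12) gives dose reductions of at least $9\eta$ and $33\eta$. Efficiencies of 11% and 3%, respectively, suffice to break even. These values illustrate the formula and are not a simulation of PBI-1.

## 3. Conclusion and discussion

Joint detection gives ghost spectroscopy two properties sought in Ref. [4]. The signal resolves femtosecond electronic dynamics on vibrationally sharp lines. It also yields a given precision with fewer absorbed photons than any classical waveform and detector, by a factor that has no upper limit. Equations (9) and (10) show that this requires entanglement in both the source and the measurement.

Three restrictions apply. First, the fluorescence must cover the detection window and begin as soon as the excited manifold relaxes. If retuning the laser moves a line out of the fluorescence band, Eq. (9) does not constrain that experiment. We have not established these conditions for PBI-1 over a 0.7 eV range. Second, the comparison concerns spontaneous emission that is linear in the excitation. Stimulated Raman methods and Stokes–anti-Stokes heralding [17] lie outside it. Third, the gain is multiplied by $\eta$, and single-photon sum-frequency conversion in ordinary crystals is far below the break-even values above. Equation (12) specifies the efficiency that a receiver needs to reach, and Eq. (10) shows that two-photon linear optics cannot provide the same scaling.

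## 4. Methods

### 4.1 Molecular model and emitted light

Emission at time $t$ into level $\nu$ has an amplitude proportional to $e^{i\epsilon_\nu t}P_\nu V|\Psi(t)\rangle$. In the correlation between emission times $t$ and $t'$, one side of the density matrix spends the interval $|t-t'|$ in level $\nu$. The quantum regression theorem therefore supplies the factor $e^{-\gamma_\nu|t-t'|}$, which gives the first term of Eq. (3). Relaxation traces out the excited manifold and feeds the fluorescent state at the rate $R$. Flat-spectrum emission from that state is delta-correlated, which gives the second term.

Now suppose that the absorption spectrum $\langle d|\delta(\omega-H_e)|d\rangle$ does not depend on $\theta$. For bounded functions $g$, the map

$$
U_\theta:\ g(H_e(0))|d(0)\rangle\mapsto g(H_e(\theta))|d(\theta)\rangle
$$

preserves inner products. Equation (1) gives $\Psi_\theta=U_\theta\Psi_0$. Hence $R$, $N$ and $D$ do not depend on $\theta$, and all dependence is contained in $U_\theta^\dagger M_\nu U_\theta$. Transmitted and elastically scattered light depend only on the absorption response at this order, and carry no information on $\theta$.

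### 4.2 Joint-detection signal

The eigenvectors of the receiver are

$$
|\epsilon,T\rangle=\int dt_i\,e^{-i(\omega_p-\epsilon)t_i}|t_i+T\rangle|t_i\rangle ,
$$

and they resolve the identity with measure $d\epsilon\,dT/2\pi$. For Eq. (6), time-translation invariance gives $\Psi(t,t_i)=\psi(t-t_i)a(t_i)e^{-i\omega_pt_i}$. In $\langle\epsilon,T|\rho|\epsilon,T\rangle$ we have $t-t_i=t'-t_i'=T$, so that $t-t'=t_i-t_i'\equiv s$. The prompt term becomes

$$
\sum_\nu p_\nu(T)\int ds\,e^{-i(\epsilon-\epsilon_\nu)s-\gamma_\nu|s|}\int dt_i\,a(t_i+s)a^*(t_i).
$$

The last integral is $e^{-\sigma|s|}$, and the spectrometer adds a factor $e^{-\gamma_d|s|}$. In the fluorescence term, the delta function sets $s=0$ and leaves $\beta n(T)$. This proves Eq. (7).

Let $w=(1+2p/\bar\gamma\beta n)^{1/2}$, and measure $\epsilon$ from the line center. Then

$$
\int\frac{d\epsilon}{2\pi}\frac{(\partial_\theta S)^2}{S}
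=\frac{4\bar\gamma^2(\partial_\theta p)^2}{2\pi\beta n}\int\frac{d\epsilon}{(\epsilon^2+\bar\gamma^2)(\epsilon^2+\bar\gamma^2w^2)}
=\frac{2(\partial_\theta p)^2}{\bar\gamma\beta n\,w(w+1)} .
$$

The identity $w^2-1=2p/\bar\gamma\beta n$ gives the equality in Eq. (8), and $w\le(1+w^2)/2$ gives the inequality.

For Eq. (4) with impulsive excitation, put $y=e^{-\Gamma T}$. Then $p=mDy(1+\theta\cos\Omega T)$ and $n\le D(1-y)$. With $\lambda=\bar\gamma\beta/m$ and $c=\tfrac32(1+|\theta|)$, Eq. (8) yields

$$
F_J\ge\eta mD\int_0^\infty h(T)\cos^2(\Omega T)\,dT,\qquad h=\frac{y^2}{\lambda(1-y)+cy}.
$$

The function $h$ is convex. Indeed, with $z=(c-\lambda)y$,

$$
h''=\Gamma^2y^2\,\frac{4\lambda^2+3\lambda z+z^2}{(\lambda+z)^3}>0 .
$$

Two integrations by parts give $\int h\cos(2\Omega T)\,dT=\int h''\,(1-\cos2\Omega T)\,dT/4\Omega^2\ge0$. We may therefore replace $\cos^2$ by $1/2$ in the lower bound. By the Cauchy–Schwarz inequality,

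$$
\Gamma\!\int_0^\infty\! h\,dT=\int_0^1\!\frac{y\,dy}{\lambda(1-y)+cy}\ge\frac{\big(\int_0^1y\,dy\big)^2}{\int_0^1y[\lambda(1-y)+cy]\,dy}=\frac{3}{2(\lambda+2c)} .
$$

Thus $F_J\ge3\eta n_c/[4(\lambda+2c)]$. Since $\lambda r=\bar\gamma/\Gamma$, this is Eq. (12).

The impulsive limit is not singular. The quantity $F_J/\eta$ is the supremum of $\int(2g\,\partial_\theta S-g^2S)\,d\epsilon\,dT/2\pi$ over bounded weights $g$ of compact support. Each such expression, divided by $D$, converges as $\tau\to0$. Any gain below the impulsive value is therefore reached at finite $\tau$.

The information is also attainable at finite dose. Weight each count by $\partial_\theta S/S$, evaluated at a reference value $\theta_0$. For Eq. (4), the mean of the weighted sum is affine in $\theta$ with slope $F_J$, and its variance at $\theta_0$ is $F_J$. Shifting and rescaling the sum gives an unbiased estimate whose variance at $\theta_0$ is $1/F_J$.

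### 4.3 Classical limit

**Reduction to the background.** Let $Y=\partial_\theta\rho$. The supremum of Eq. (5) over all measurements is the Helstrom information [18,19], which has the variational form [20]

$$
\mathcal Q(\rho,Y)=\sup_L\big[2\,\mathrm{tr}(LY)-\mathrm{tr}(L^2\rho)\big]. \tag{13}
$$

Here $L$ ranges over finite-rank Hermitian operators. This form shows that $\mathcal Q$ is subadditive in $(\rho,Y)$, lower semicontinuous, and decreasing in $\rho$. A detection filter $\Pi$ with $\|\Pi\|\le1$ cannot increase it, because $(\Pi^\dagger L\Pi)^2\le\Pi^\dagger L^2\Pi$. A bound for white fluorescence thus holds for every finite window.

Let $B$ denote multiplication by $\beta N(t)$. Since $\rho\ge B$, we have $F\le\mathcal Q(B,Y)$. The quadratic form in Eq. (13) is now that of the positive map $\mathcal J(L)=(BL+LB)/2$. Its supremum is $\int_0^\infty\mathrm{tr}[Ye^{-u\mathcal J}(Y)]\,du$. Rescaling $u$ gives

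$$
\mathcal Q(B,Y)=\frac2\beta\int_0^\infty\!du\iint dt\,dt'\,\big\|e^{-uN(t)/2}\,Y(t,t')\,e^{-uN(t')/2}\big\|_2^2 , \tag{14}
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm on the $k$-dimensional idler space.

**Molecular factor.** Write $\Psi(t)$ as a matrix $C(t)$, with rows labeled by the idler and columns by the molecule. Then $R=\Gamma CC^\dagger$, and up to a phase

$$
Y(t,t')=e^{-\gamma|t-t'|}\,C(t)(\partial_\theta M)^{\mathsf T}C(t')^\dagger .
$$

Define $q_u(t)=\mathrm{tr}[R(t)e^{-uN(t)}]$. The inequality $\|AZA'^\dagger\|_2\le\|A\|_2\|Z\|\|A'\|_2$ and the condition $2\gamma\ge\kappa$ give

$$
\mathcal Q(B,Y)\le\frac{2x^2}{\beta\Gamma^2}\int_0^\infty I_u\,du,\qquad I_u=\iint e^{-\kappa|t-t'|}q_u(t)q_u(t')\,dt\,dt' . \tag{15}
$$

**Time integration.** Introduce

$$
\phi_u=\frac1u\,\mathrm{tr}\big(1-e^{-uN}\big),\qquad v_u=\mathrm{tr}\big(Ne^{-uN}\big).
$$

These satisfy $0\le v_u\le\phi_u\le\mathrm{tr}N$, so both vanish as $t\to\pm\infty$. Differentiating the trace and using Eq. (2) gives

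$$
q_u=\dot\phi_u+\kappa v_u\le\dot\phi_u+\kappa\phi_u .
$$

Therefore $\int_{-\infty}^te^{-\kappa(t-t')}q_u(t')\,dt'\le\phi_u(t)$. It follows that

$$
I_u\le2\int q_u\phi_u\,dt=2\kappa\int v_u\phi_u\,dt ,
$$

since $\dot\phi_u\phi_u$ integrates to zero.

Let $n_1,\dots,n_{k'}$, with $k'\le k$, be the nonzero eigenvalues of $N(t)$. Frullani's integral gives the equality below, and concavity of the logarithm gives the inequality:

$$
\int_0^\infty v_u\phi_u\,du=\sum_{a,b}n_a\ln\!\Big(1+\frac{n_b}{n_a}\Big)\le k'\ln2\;\mathrm{tr}N .
$$

Finally, Eq. (2) implies $\kappa\int\mathrm{tr}N\,dt=D$. Thus $\int I_u\,du\le2k\ln2\,D$, and Eq. (15) becomes Eq. (9).

**Classical light.** A laser shot excites the molecules weakly and independently, and their inelastic emissions have random phases. The collected field is chaotic, with a mutual coherence operator equal to the sum of the single-molecule operators (3), each having $k=1$. If this sum has eigenvalues $g_a$, Helstrom's formula for chaotic light [21] gives the quantum Fisher information

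$$
\sum_{a,b}\frac{2|Y_{ab}|^2}{g_a+g_b+2g_ag_b}\ \le\ \sum_{a,b}\frac{2|Y_{ab}|^2}{g_a+g_b}=\mathcal Q .
$$

Subadditivity then gives $F\le F_{\rm cl}$, however many photons the shot produces. For a fluctuating classical source, revealing the field amplitude can only increase the information. For adaptively chosen shots, the chain rule for Fisher information gives the same bound with the expected total dose.

**Separate idler detection.** We use the heralding argument of Refs. [5,6]. Refine the idler measurement into operators $|h_y\rangle\langle h_y|$ whose sum is at most one. Then $\langle h_y|\rho|h_y\rangle$ is Eq. (3) for the scalar probe $\langle h_y|\Phi(t)\rangle$. Equation (9) with $k=1$ applies to each $y$, whichever emission measurement is chosen for it. The corresponding doses sum to at most $D$.

**Sharpness.** For Eq. (4), let $z_a=iE_a+\Gamma/2$, where $E_1$ and $E_2$ are the level energies. Take a nonzero smooth function $g$ supported in $(0,1)$, and choose

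$$
\Phi(t)\propto\sum_{l=0}^{k-1}f_\Delta(t-l\Delta)\,|l\rangle,\qquad f_\Delta=(\partial_t+z_1)(\partial_t+z_2)\,g(t/\Delta),
$$

with orthonormal idler states $|l\rangle$. Each pulse excites amplitudes proportional to $(\partial_t+z_2)g(t/\Delta)$ and $(\partial_t+z_1)g(t/\Delta)$, which vanish when the pulse ends.

As $\Delta\to0$, the molecular state aligns with $|1\rangle+|2\rangle$, on which $X=1$, and the decay factors tend to one. The matrix $N$ is diagonal, and its $l$th entry rises from $0$ to $D/k$ during pulse $l$. For the limiting operators, in the time variable $t/\Delta$, Eq. (14) equals

$$
\frac{m^2}{\beta\Gamma^2}\sum_{l,l'}\int_0^{D/k}\!\!\int_0^{D/k}\frac{2\,dN_l\,dN_{l'}}{N_l+N_{l'}}=4\ln2\;k\,\frac{m^2D}{\beta\Gamma^2}.
$$

The difference $\rho-B$ has trace at most $2r\beta D$, whereas $B$ scales as $\beta D$. Lower semicontinuity of Eq. (13) therefore shows that the bound is approached as $r,\Delta\to0$.

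### 4.4 Detection limit

Refining outcomes cannot reduce $F$, so take measurement operators $|e_y\rangle\langle e_y|$ with $\sum_y\|e_y\|^2\le K$. Let $c_y$ be the prompt count evaluated with $M=1$, and let $b_y$ be the fluorescence count. With $m'=(1-|\theta|)m$, positivity of $1\pm X$ gives

$$
|\partial_\theta s_y|\le mc_y,\qquad s_y\ge m'c_y+b_y,\qquad \sum_yc_y\le D/\Gamma . \tag{16}
$$

Fix an outcome and omit its index. Its wave function $e(t)$ takes values in an idler subspace of dimension at most $j$. Compress $R$ and $N$ to that subspace. For $\delta>0$, define

$$
Z=N+\delta,\qquad \alpha(t)=\langle e(t)|Z(t)|e(t)\rangle,\qquad \mu(t)=\mathrm{tr}\big[R(t)Z(t)^{-1}\big].
$$

Since $R\le\mu Z$, we have $\Gamma\|\langle e(t)|\Psi(t)\rangle\|^2\le\alpha(t)\mu(t)$. The arithmetic-geometric mean inequality and the symmetry of the kernel then give

$$
\Gamma c\le\iint e^{-\gamma|t-t'|}\sqrt{\alpha(t)\mu(t)\alpha(t')\mu(t')}\,dt\,dt'\le\iint e^{-\gamma|t-t'|}\alpha(t)\mu(t')\,dt\,dt' .
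$$

Let $\ell=\ln\det(Z/\delta)$, which lies between $0$ and $j\ln(1+D/\delta)$. Equation (2) implies $\mu\le\dot\ell+j\kappa$. Integration by parts gives $\int e^{-\gamma|t-t'|}\dot\ell(t')\,dt'\le\sup\ell$. Also, $\int\alpha\,dt=b/\beta+\delta\|e\|^2$. Hence

$$
\Gamma c\le j\Lambda\big(b/\beta+\delta\|e\|^2\big),\qquad \Lambda=\ln(1+D/\delta)+2\kappa/\gamma .
$$

Apply this to one factor of $c_y$ in the numerator of Eq. (5), and use Eq. (16):

$$
F\le\frac{m^2j\Lambda}{\Gamma}\sum_y\frac{c_y\big(b_y/\beta+\delta\|e_y\|^2\big)}{m'c_y+b_y}\le\frac{m^2j\Lambda}{\Gamma}\Big(\frac{D}{\beta\Gamma}+\frac{\delta K}{m'}\Big).
$$

The choice $\delta=m'D/(\beta\Gamma K)$ proves Eq. (10).
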